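\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Weakly coupled flows with impacts]{Ergodicity of weakly coupled Hamiltonian flows with impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two uncoupled oscillators reflecting from the walls of a right angled polygon conserve their partial energies. Where the level sets are tori, KAM theory shows that this conservation law approximately survives a weak coupling. We prove that in higher genus an arbitrarily weak smooth coupling can replace it by ergodicity. For tables with two rectangular obstacles we give an explicit coupling potential such that, for every small coupling constant and almost every ratio of the masses, a band of partial energies of fixed width lies in one ergodic component. For a free particle the whole energy surface is ergodic. For star-shaped polygons, and any compact interval of partial energies with fixed topological data and genus at least two, we construct arbitrarily $C^\infty$-small couplings for which the band lies in one hyperbolic component with the K-property. In both cases the system remains locally integrable, and ergodicity is produced by the monodromy of its second integral.
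\end{abstract}

\maketitle

\section{Introduction}
In a Hamiltonian impact system a particle follows a Hamiltonian flow inside a table and is reflected elastically at its boundary \cite{KT}. If the Hamiltonian describes two uncoupled oscillators and all walls are horizontal or vertical, then both partial energies are conserved. Their common level sets are translation surfaces, whose genus is raised by the concave corners of the table \cite{Be}. For star-shaped tables, Fr\k{a}czek and Rom-Kedar \cite{FR} computed the genus. Using the criterion of Minsky and Weiss \cite{MW}, they also proved unique ergodicity on almost every level set for a large class of potentials.

A basic question about these quasi-integrable systems is whether they are stable. On a non-degenerate family of tori, most tori survive a weak smooth coupling and confine the partial energies of every orbit for all time; see \cite{PR} for systems with impacts. The hope for a similar theory in higher genus motivates the study of resonances in \cite{Fr}. The known persistence results concern individual surfaces and hold in finite codimension. They are due to Marmi, Moussa and Yoccoz \cite{MMY} for interval exchanges and to Forni \cite{Fo} for flat geodesic flows. Forni asks which global conclusions of KAM theory remain true \cite[Section~6]{Fo}. These results do not describe a typical orbit once the surfaces have broken up.

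We show that stability can fail completely. After an arbitrarily weak smooth coupling, with the walls left unchanged, almost every orbit in a band of fixed width can equidistribute over all partial energies in that band. In the first part of the paper we do this with an explicit potential, in tables with obstacles. In the second part we treat the star-shaped tables of \cite{FR}. There the coupling depends also on the momenta, and we obtain non-zero Lyapunov exponents and the K-property.

\subsection{Set up}
Let
\[
H=H_1+H_2,\qquad H_1=\frac{p_x^2}{2m_1}+V_1(x),\qquad H_2=\frac{p_y^2}{2m_2}+V_2(y).
\]
We call a potential $V_i$ \emph{unimodal} if it is $C^\infty$, $V_i(0)=0$, $xV_i'(x)>0$ for $x\ne0$, and $V_i(x)\to\infty$ as $|x|\to\infty$. As in \cite{FR}, $\mathscr R$ is the class of polygons with horizontal and vertical sides that are star-shaped with respect to all points near the origin. Orbits that hit a concave corner are discarded.

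We write $s$ for the value of $H_1$. For a table $P$, the level set $M_s=\{H_1=s,\ H_2=E-s\}$ projects onto $P\cap R^{(E,s)}$, where
\[
R^{(E,s)}=\{V_1(x)\le s,\ V_2(y)\le E-s\}.
\]
Let $\mathcal J_E$ be the partition of $(0,E)$ into open intervals by the values of $V_1$ on the vertical walls and of $E-V_2$ on the horizontal walls. For $P\in\mathscr R$, the genus of $M_s$ is one plus the number of concave corners of $P\cap R^{(E,s)}$ \cite{FR}. It is constant on each $I\in\mathcal J_E$.

Energy surfaces carry the Liouville measure. A set \emph{lies in one ergodic component} if every invariant measurable function is a.e.\ constant on it.

\subsection{Main result for potential couplings}
Let $P_0\in\mathscr R$. Let $O_1,O_2\subset\Int P_0$ be disjoint closed rectangles with sides parallel to the axes, and put $P=P_0\setminus\Int(O_1\cup O_2)$. Choose smooth non-decreasing functions $\xi_j,\eta_j$, going from $0$ to $1$, such that $\xi_j'(x)\eta_j'(y)$ is supported in $\Int O_j$. Fix any irrational $\alpha\in(0,1)$ and set
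\begin{equation}\label{eq:U}
U(x,y)=\xi_1(x)\eta_1(y)+\alpha\,\xi_2(x)\eta_2(y).
\end{equation}

\begin{theorem}\label{thm:A}
Let $E>0$ and consider the impact flow of $H+\vep U$ in $P$.
\begin{itemize}
\item[(a)] Let $V_1,V_2$ be unimodal and let $J$ be a compact subinterval of
\[
\Big(\max_{O_1\cup O_2}V_1,\ E-\max_{O_1\cup O_2}V_2\Big).
\]
There is $\vep_0>0$ such that, for every $0<\vep<\vep_0$ and almost every mass ratio $m_2/m_1$, the set $\{H+\vep U=E,\ H_1\in J\}$ lies in one ergodic component.
\item[(b)] Let $V_1=V_2=0$ and let $P_0$ be a rectangle. There is $\vep_0>0$ such that, for every $0<\vep<\vep_0$ and almost every mass ratio, the flow is ergodic on the whole energy surface $\{H+\vep U=E\}$.
\end{itemize}
\end{theorem}

No convexity, analyticity or symmetry of the potentials is required, and there is no Diophantine condition on $\alpha$. The exceptional set of mass ratios may depend on $E$ and $\vep$.

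\subsection{Main result for star-shaped polygons}
We now assume, as in the main theorem of \cite{FR}, that the potentials have convex square roots. Resonant harmonic oscillators are allowed.

\begin{theorem}\label{thm:B}
Let $V_1,V_2$ be unimodal with $\sqrt{V_1},\sqrt{V_2}$ convex, let $P\in\mathscr R$, and let the masses and $E>0$ be arbitrary. Suppose that the level sets have genus at least two on $I\in\mathcal J_E$, and let $J\subset I$ be a compact interval. Then for all $r\in\mathbb N$ and $\delta>0$ there are $W\in C_c^\infty(\Int P\times\R^2)$ with $\|W\|_{C^r}<\delta$ and an invariant set $\mathcal N\subset\{H+W=E\}$ such that:
\begin{itemize}
\item[(i)] $\mathcal N$ contains $\{H+W=E,\ H_1\in J\}$, up to a null set;
\item[(ii)] the impact flow of $H+W$ on $\mathcal N$ has a positive Lyapunov exponent almost everywhere and is a K-flow.
\end{itemize}
In particular, the flow on $\mathcal N$ is ergodic, mixing and of positive entropy.
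\end{theorem}

The hypothesis on the genus is sharp. On an interval of tori satisfying the iso-energy non-degeneracy condition, Moser's twist theorem excludes the conclusion.

\subsection{Strategy of the proof}
In both theorems we keep a second integral locally, but make it multivalued. Its leaves then wind through the band instead of closing up.

The potential \eqref{eq:U} satisfies $U_{xy}=0$ on $P$. Going once around an obstacle transfers the energy $\vep$ or $\alpha\vep$ from one oscillator to the other. The mass ratio plays the role of the direction of a linear flow on the leaves, so we need a version of the theorem of Kerckhoff, Masur and Smillie \cite{KMS} for non-compact leaves. In Section~\ref{sec:pot} we obtain it by adapting the proof of ergodicity of irrational triangles in \cite{OA}, which builds on work of Forni and Moll. The energy identity, the averaging along long segments and the two successive weak limits come from that proof.

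In a simply connected table a potential has no such monodromy. In Sections~\ref{sec:edges} and~\ref{sec:data} we create it around a horizontal and a vertical cylinder that are disjoint, which is impossible on a torus. The monodromy maps fix the ends of the band and contract a complete metric on its interior, like the interval maps in \cite{BM}. Since area is preserved, the leaves are expanded. In Section~\ref{sec:erg} we prove ergodicity by Hopf's argument, with a tail estimate in the spirit of Sinai and Chernov \cite{SC,LW}. The main difficulty is that hyperbolicity degenerates at the ends of the band. We overcome it by making the dynamics on the two boundary levels periodic. Section~\ref{sec:K} gives the K-property.

\section{Locally separable potentials and the proof of Theorem~\ref{thm:A}}\label{sec:pot}

\subsection{The leaves}
Let $P$ be a right angled polygon, possibly with holes, and let $V\in C^\infty(P)$ satisfy $V_{xy}=0$. Divide the momenta by $\sqrt{m_1}$ and $\sqrt{m_2}$. The energy surface becomes
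\[
N=\{(p_x^2+p_y^2)/2+V=E\},
\]
glued along the walls by reflection, with the finite measure $\mu=dx\,dy\,d(\arg p)$. The vector fields
\[
Y_1=p_x\partial_x-V_x\partial_{p_x},\qquad Y_2=p_y\partial_y-V_y\partial_{p_y}
\]
commute and generate $\mu$-preserving flows. Up to a constant change of speed, the impact flow is generated by
\[
X_\lambda=Y_2+\lambda Y_1,\qquad \lambda=\sqrt{m_2/m_1}.
\]

On the universal cover of $P$ write $V=v_1+v_2$, where $dv_1=V_x\,dx$ and $dv_2=V_y\,dy$. Then $S=p_x^2/2+v_1$ is a multivalued integral of both $Y_i$. The projections to $N$ of the components of its level sets are called \emph{leaves}. We discard the critical values of $v_1$ and $E-v_2$, and their values on vertical and horizontal walls respectively. By Sard's theorem this removes a null set.

Each remaining leaf is a translation surface with charts $(t_1,t_2)$ in which $Y_i=\partial_{t_i}$. It has cone points of angle $6\pi$ over the concave corners. It is complete, because the level set is proper over the universal cover and velocities are bounded. Locally $\mu=dS\,dt_1\,dt_2$. The set of all cone points has finite $|dS|$-measure, since it consists of finitely many circles of momenta.

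\begin{proposition}\label{prop:leaf}
For almost every $\lambda>0$, every $X_\lambda$-invariant function in $L^2(\mu)$ is a.e.\ constant along almost every leaf.
\end{proposition}

\begin{proof}
Let $f=(f_\lambda)$ be a real measurable function on $(0,\infty)\times N$ with $|f|\le1$. Suppose that it vanishes for $\lambda$ outside a compact interval and that each $f_\lambda$ is $X_\lambda$-invariant. Write $\bar f=\int f_\lambda\,d\lambda$. We will show that $Y_1\bar f=0$, where $Y_1$ also denotes the skew-adjoint generator of its flow.

This suffices. Indeed, take for $f_\lambda$ the Birkhoff averages of a countable dense family of bounded functions, restricted to rational intervals of $\lambda$. It follows that, for a.e.\ $\lambda$, every $X_\lambda$-invariant function is also $Y_1$-invariant. It then depends only on $S$ in each chart.

\emph{Smoothing.} For $0<\delta<1$ and $T>0$, consider the parallelogram
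\[
B_\lambda=\{aY_1+bX_\lambda:\ |a|\le\delta/T,\ |b|\le T\},
\]
whose area is $4\delta$. Let $G_\lambda^j$ be the set of $z$ such that $jB_\lambda$, centered at $z$, immerses into the leaf of $z$ without meeting a cone point. If $z\notin G^j_\lambda$, then a straight segment with vector in $jB_\lambda$ joins a cone point to $z$. Integrating over the cone points gives
\[
\mu(N\setminus G_\lambda^j)\le Cj^2\delta.
\]
Take a smooth probability density $k$ supported in $(-1,1)$ and put
\[
\phi_\lambda(z)=\iint k(a)k(b)\,(f_\lambda\mathbf 1_{G^3_\lambda})\Big(z+a\frac{\delta}{T}Y_1+bTX_\lambda\Big)\,da\,db.
\]
Here $z+v$ is the end of the straight segment from $z$ with vector $v$. Near any point of its support in a leaf, $\phi_\lambda$ is an ordinary convolution in an immersed parallelogram. So it is smooth along leaves with bounded derivatives. Writing $(X\phi)_\lambda=X_\lambda\phi_\lambda$, we have
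\[
|X\phi|\le C/T,\qquad |Y_1\phi|\le CT/\delta,\qquad |Y_1X\phi|\le C/\delta.
\]
On $G^5_\lambda$, invariance gives $X_\lambda\phi_\lambda=0$ and $\phi_\lambda(z)=\int k(a)f_\lambda(z+a\frac\delta TY_1)\,da$. The flow of $Y_1$ is strongly continuous in $L^2$. Hence, on these sets, $\phi-f$ and $\frac\delta TY_1\phi$ tend to zero in $L^2$ as $T\to\infty$. For $T\ge T(\delta)$ we therefore have, in $L^2(d\lambda\,d\mu)$,
\begin{equation}\label{eq:smooth}
\|\phi-f\|\le C\sqrt\delta,\qquad \|X\phi\|\le C\sqrt\delta/T,\qquad \|Y_1\phi\|\le CT/\sqrt\delta,
\end{equation}
with $C$ independent of $\delta$.

\emph{The energy identity.} Let $\phi,\tilde\phi$ be two such smoothings. Since $Y_1Y_2=Y_2Y_1$ on them, integration by parts gives
\[
(\lambda-\lambda')\langle Y_1\phi_\lambda,Y_1\tilde\phi_{\lambda'}\rangle
=\langle X_\lambda\phi_\lambda,Y_1\tilde\phi_{\lambda'}\rangle-\langle Y_1\phi_\lambda,X_{\lambda'}\tilde\phi_{\lambda'}\rangle .
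\]
Let $\mathcal H$ be the Hilbert transform in $\lambda$, with kernel $1/(\lambda-\lambda')$. It is bounded on $L^2$. Dividing by $\lambda-\lambda'$ and integrating, we get
\begin{equation}\label{eq:energy}
\langle Y_1\bar\phi,Y_1\bar{\tilde\phi}\rangle=\langle X\phi,\mathcal HY_1\tilde\phi\rangle-\langle Y_1\phi,\mathcal HX\tilde\phi\rangle .
\end{equation}
With $\tilde\phi=\phi$, \eqref{eq:smooth} gives $\|Y_1\bar\phi\|\le C$. Consequently $\bar f$ belongs to the domain of $Y_1$. Moreover, $Y_1\bar\phi\to Y_1\bar f$ weakly along any sequence with $\delta\to0$ and $T\ge T(\delta)$.

Now fix $\phi$, and let $\tilde\phi$ run through such a sequence with $T\to\infty$. In \eqref{eq:energy} the last term tends to zero. Integrating by parts in the other term, we obtain
\[
\langle Y_1\bar\phi,Y_1\bar f\rangle=-\langle Y_1X\phi,\mathcal Hf\rangle .
\]
For fixed $\delta$ and $T\to\infty$, the functions $Y_1X\phi$ are bounded and $X\phi\to0$. Thus $Y_1X\phi\to0$ weakly, and the right side tends to zero. Letting $\delta\to0$, with $T$ growing fast enough, we conclude that $\|Y_1\bar f\|^2=0$.
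\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
Apply Proposition~\ref{prop:leaf} to $V=V_1+V_2+\vep U$. Let $f$ be constant along leaves. Fix the signs of $p_x,p_y$ and use $(x,y,s)$ as coordinates, where $s=H_1$. The leaves are given by
\[
ds=-\vep U_x\,dx .
\]
A path in $P$ lifts to a leaf as long as $p_x^2$ and $p_y^2$ remain positive. By Green's formula, positive loops around $O_1$ and $O_2$ increase $s$ by $\vep$ and $\alpha\vep$ respectively.

(a) Choose $s_-<\min J$ and $s_+>\max J$ in the interval in the statement. The set
\[
D=\Int P\cap\{V_1<s_-,\ V_2<E-s_+\}
\]
is connected and contains loops around both obstacles. Paths of bounded length in $D$ lift whenever $s\in J'=[s_-+C\vep,\,s_+-C\vep]$. For small $\vep$, the interval $J'$ contains a fixed neighborhood of $J$. Over a base point in $D$, the function $f$ is invariant on $J'$ under the shifts by $\vep$ and $\alpha\vep$. By ergodicity of irrational rotations it is a.e.\ constant there. Hence $f$ is constant on $D\times J'$.

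From any other point with $s\in J'$, move horizontally towards the $y$-axis until $V_1<s_-$, and then vertically towards the $x$-axis until $V_2<E-s_+$. This path stays in $P$. We have $U_x=0$ on its first part and $U_y=0$ on its second part. So $s$ is constant, the momenta do not decrease, and the path lifts.

Thus on $\{s\in J'\}$ the function $f$ depends only on the signs of the momenta. An orbit of $Y_i$ takes both signs of the corresponding momentum and changes $s$ by $O(\vep)$. Therefore the four constants agree.

(b) The potential $U$ is non-decreasing in each variable, so paths that move only left and down always lift. Every point of $\Int P$ is joined by such a path to a neighborhood of the lower left corner of $P_0$. There $U=0$, and $f$ is a function of $s\in(0,E)$.

Follow the boundary of $P_0$ counterclockwise from that corner. Going up the right side uses $(1+\alpha)\vep$ of the vertical kinetic energy. Going left along the top adds the same amount to the horizontal kinetic energy. The other two sides change nothing. Hence $f$ has period $(1+\alpha)\vep$ on all of $(0,E)$. A loop around $O_1$ shows that $f$ is also invariant under the shift by $\vep$ on $(C\vep,E-C\vep)$. For small $\vep$ it is therefore constant, and the signs are removed as in (a). \qed

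\section{From oscillations to exchanges of edges}\label{sec:edges}
From now on we work under the assumptions of Theorem~\ref{thm:B}. Rescaling $x$ and $y$, we take $m_1=m_2=1$. We enlarge $J$ slightly inside $I$, and write
\[
J=[s_-,s_+],\qquad \rho(s)=(s-s_-)(s_+-s).
\]

\subsection{Faces and edges}
As in \cite{Be,FR}, the coordinates
\[
\psi_1=\int_0^x\frac{dx'}{\sqrt{2(s-V_1(x'))}},\qquad \psi_2=\int_0^y\frac{dy'}{\sqrt{2(E-s-V_2(y'))}}
\]
turn $P\cap R^{(E,s)}$ into a polygon $\mathbf P_s\in\mathscr R$. The surface $M_s$ consists of four copies of it, indexed by the signs $\sigma_1,\sigma_2$ of the momenta. On each copy put $t_i=\sigma_i\psi_i$ and $u=t_1-t_2$. The flow is $\dot t_1=\dot t_2=1$, and it preserves the transverse area $ds\,du$.

Let $l(s)$ be the distance of a vertical side of $\mathbf P_s$ from the vertical axis. For a wall, $l'<0$. For a line of turning points,
\[
l(s)=\frac1{\sqrt2}\int_0^{\pi/2}\mathsf x'(\sqrt s\,\sin\theta)\,d\theta ,
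\]
where $\mathsf x$ expresses $|x|$ as a function of $\sqrt{V_1}$ on the relevant half-line. Since $\mathsf x$ is concave, $l'\le0$. For horizontal sides the inequalities are reversed. When an orbit reaches a vertical side, $u$ jumps by $-2l(s)$. At a horizontal side it jumps by $2l(s)$. Hence \emph{every jump of $u$ is a non-decreasing function of $s$}.

The lines containing the sides of $\mathbf P_s$ cut $M_s$ into rectangular cells, in a pattern independent of $s\in I$. The cells form horizontal cylinders, called \emph{rows}, and vertical cylinders, called \emph{columns}. Choose a concave corner, say in the first quadrant. Let $Z_0$ be the column immediately to its right, with $\sigma_1=+$.

We decompose $M_s$ into \emph{faces} of two kinds. The \emph{cylinders} are $Z_0$ and all rows having no cell in common with $Z_0$. The \emph{rectangles} are the remaining cells. The \emph{edges} are the sides of cells that are not interior to a cylinder. Each face $Z$ has an incoming boundary $\partial^-Z$ and an outgoing boundary $\partial^+Z$. Each edge is incoming for one face and outgoing for one face.

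Let $a_Z(s)$ be the $u$-length of $\partial^\pm Z$. The column $Z_0$ ends at a horizontal wall. The row immediately above the chosen corner ends at a vertical wall and is one of the cylinders. Thus
\begin{equation}\label{eq:mono}
a_{Z_0}'>0,\qquad \sum_{\text{cylinders }Z\ne Z_0}a_Z'<0 .
\end{equation}

\subsection{Data and their maps}
On an edge $e$ we use the coordinate $u$ of the cell that it leads into. It ranges over an interval $[\alpha_e(s),\alpha_e(s)+\ell_e(s)]$. We keep the functions $\alpha_e$ fixed and allow the lengths $\ell_e$ to change.

By \emph{data} we mean smooth functions on $J$: a length $\ell_e>0$ for each edge and a rotation $\omega_Z$ for each cylinder. Put
\[
a_Z^\pm=\sum_{e\subset\partial^\pm Z}\ell_e,\qquad A_Z^\pm(s)=\int_{s_-}^sa_Z^\pm .
\]
We require $a_Z^-=a_Z^+$ for rectangles, and only $A_Z^-(s_+)=A_Z^+(s_+)$ for cylinders. Then $h_Z=(A_Z^+)^{-1}\circ A_Z^-$ is a diffeomorphism of $J$. Let $v$ be the length parameter on $\partial^\pm Z$, measured from the first end for a rectangle and from a fixed vertex for a cylinder. Define the face map from $\partial^-Z$ to $\partial^+Z$ by
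\[
F_Z(s,v)=\Big(h_Z(s),\ \frac{v+\omega_Z(s)}{h_Z'(s)}\Big),
\]
with $\omega_Z=0$ for rectangles. Together the face maps form an area preserving map $F$, invertible mod $0$, of
\[
\X=\bigsqcup_e\X_e,\qquad \X_e=\{(s,u):s\in J,\ 0\le u-\alpha_e(s)\le\ell_e(s)\}.
\]
The data are \emph{balanced} if $a_Z^-=a_Z^+$ for all faces, so that every $h_Z$ is the identity. The uncoupled flow gives balanced data, which we call \emph{original}.

The map $F$ has finitely many \emph{branches}
\[
F_b(s,u)=\Big(h_b(s),\ \frac{u+c_b(s)}{h_b'(s)}\Big),
\]
each defined on all of $J\times\R$. A branch from $e$ to $e'$ is used on the closed set $\Dom b=\X_e\cap F_b^{-1}\X_{e'}$. For the original data $c_b$ is a sum of jumps of $u$, so $c_b'\ge0$.

The two graphs bounding $\X_e$ are its \emph{sides}. We write $d(z)$ for the horizontal distance from $z$ to the sides; here \emph{horizontal} means along a level $s=\mathrm{const}$. A \emph{chain} is a sequence of points $z_k=(s_k,u_k)\in\Dom b_k$ with $z_{k+1}=F_{b_k}(z_k)$. A chain that avoids the sides is an ordinary orbit. By compactness, chains of bounded length for nearby data are close to chains of the given data with the same branches.

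\begin{lemma}\label{lem:gap}
There is $n_1$ such that, for all data near the original data, every chain of length $n_1$ passes through a cylinder.
\end{lemma}

\begin{proof}
It suffices to consider the original data. A chain through rectangles stays in rows that meet $Z_0$. Each such row extends over the $x$-range of $Z_0$. Since $t_1$ and $t_2$ advance at the same speed, a long chain turns at the left end of a row and later at the right end of a row. In between it crosses $Z_0$, a contradiction.
\end{proof}

\subsection{Realization by a Hamiltonian}

\begin{proposition}\label{prop:real}
For data sufficiently $C^\infty$-close to the original data there is $W\in C_c^\infty(\Int P\times\R^2)$ with the following property. On an invariant subset $\mathcal N$ of $\{H+W=E\}$, the flow of $H+W$ is a special flow over $F$, with a roof that is Lipschitz on each $\Dom b$. As the data tend to the original data, $W\to0$ in $C^\infty$, and $\mathcal N$ eventually contains all points with $H_1$ in any given compact subset of $\Int J$.
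\end{proposition}

\begin{proof}
Mark original objects by a superscript $0$, and put $B_e(s)=\int_{s_-}^s(\ell_e-\ell_e^0)$. Use a continuous linear extension operator to extend $B_e$ and $\omega_Z-\omega_Z^0$ to functions supported in a fixed compact subset of $I$. The face maps are now defined over $I$, and they are the original ones near its ends.

On an edge write $v=u-\alpha_e(s)$. Fix a smooth function $\chi(v)$ that is $0$ near $v=0$ and reaches $1$ before half the length of any edge. The equations
\[
s=s'+B_e(s')\chi'(v),\qquad v'=v+B_e'(s')\chi(v)
\]
define an area preserving map $\Xi:(s',v')\mapsto(s,v)$ from the new strip over $e$ to the original one. Near each side, $\Xi$ preserves $s$ and the distance to that side. It is therefore smooth on each $\partial^\pm Z$. The map
\[
g_Z=(F_Z^0)^{-1}\circ\Xi\circ F_Z\circ\Xi^{-1}
\]
is an area preserving diffeomorphism of $\partial^-Z$, close to the identity. It is the identity near the ends of $I$ and, for a rectangle, near the two ends of $\partial^-Z$. We will change the passage through $Z$ from $F_Z^0$ to $F_Z^0\circ g_Z$.

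Use the area coordinates $(A,\theta)=(s,v)$ for a rectangle and $(A,\theta)=(A_Z^0(s),v/a_Z^0(s))$ for a cylinder. Then $g_Z$ has a generating function $A'\theta+G(A',\theta)$ with $G$ small. Since $g_Z$ is the identity near the lower end of $I$, the function $G$ is single valued and can be taken to vanish there. For a rectangle it then vanishes near both ends of $\partial^-Z$. A cutoff makes $G$ compactly supported without changing $g_Z$ over a neighborhood of $J$.

For energies near $E$, the face has coordinates $(A,\theta,H,t)$ with symplectic form $dA\wedge d\theta+dH\wedge dt$. Indeed,
\[
dH_1\wedge dt_1+dH_2\wedge dt_2=ds\wedge du+dH\wedge dt .
\]
Here we take $s=H_1$, $t=t_2$ in a row or a rectangle, and $s=E-H_2$, $t=t_1$ in the column. In a cylinder, $u$ is continued by removing its jumps, which depend only on $s$.

Over a neighborhood of the support of $G$, choose a smooth function $\beta(A,\theta,t)$ that is $0$ near the entrance of the face and $1$ near its exit, with $\partial_t\beta=0$ near the walls. It is obtained by integrating in $t$, and normalizing, a non-negative function that vanishes near these sets and is positive somewhere on each passage. The generating functions $A'\theta+\beta G$ define an isotopy from the identity to $g_Z$. Its Hamiltonian $K(A,\theta,t)$ is $G\,\partial_t\beta$ evaluated at a nearby point. So $K$ is small and is supported inside the face, away from the walls.

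Put $W=\zeta(H)K$ on each face, where $\zeta$ is a fixed cutoff equal to $1$ near $E$. On $\{H+W=E\}$ we have $\dot t=1$, and $(A,\theta)$ follows the isotopy. The return map to the edges is therefore $\Xi F\Xi^{-1}$ on $\Xi(\X)$. Let $\mathcal N$ be the union of the orbits through this set. The remaining assertions follow from the construction.
\end{proof}

\section{Construction of data with contracting monodromy}\label{sec:data}
The \emph{slope} of a vector is $du/ds$. A branch acts on slopes by an increasing affine map with linear part $(h_b')^{-2}$. We consider only data near the original data, with $\frac12\le h_b'\le2$. Let $L_0$ be a common bound for the slopes of the sides, of their images and preimages under the branches, and for the $s$-derivatives of the branches near $\X$. Put $L=2L_0+1$.

A \emph{corner step} is a step through a rectangle that starts at one of the two ends of $\partial^-Z$. It stays at one vertex of $M_s$. A \emph{connection} is a finite chain from a side to a side that contains a step other than a corner step.

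\begin{proposition}\label{prop:data}
Arbitrarily $C^\infty$-close to the original data there are data with the following properties.
\begin{itemize}
\item[\textbf{(T)}] There is $n_0$ such that, along every chain of length at least $n_0$, slopes $\ge-L$ are mapped to slopes $>L$.
\item[\textbf{(F)}] There are finitely many connections of each length.
\item[\textbf{(P)}] On each of the levels $s_\pm$, the edges are divided into finitely many intervals that are permuted by $F$, each by a single branch.
\item[\textbf{(C)}] There is $c>0$ such that every cylinder $Z$ satisfies
\[
h_Z'(s)\,\frac{\rho(s)}{\rho(h_Z(s))}\le e^{-c\rho(s)}\qquad(s\in\Int J).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We make four perturbations, each much smaller than the preceding one. The first three keep the data balanced.

\emph{Step 1.} Add $\eta s$ to every $\omega_Z$, with $\eta>0$ small. Recall that $c_b'\ge0$ for the original data. By Lemma~\ref{lem:gap}, a chain of length $n$ now increases slopes by at least $\eta\lfloor n/n_1\rfloor$. This gives (T). For lengths in $[n_0,2n_0]$ the condition is open, and these lengths imply all the others by concatenation. So (T) survives the later steps.

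\emph{Step 2.} Given a sequence of branches and two sides, apply the branches to the point of level $s$ on the first side. Let $\mathfrak d(s)$ be the signed horizontal distance of the result from the second side. Connections give zeros of $\mathfrak d$. For lengths at least $n_0$, (T) shows that $\mathfrak d'>0$ at these zeros. They form a closed set, so there are finitely many.

Let $\Sigma$ be the set of vertices of $M_s$. The balanced data on one level are the periods of $du$ on the edges and across the cylinders, so they are linear coordinates on $H^1(M_s,\Sigma;\R)$. For balanced data, $\mathfrak d(s)$ is, up to sign, the period on a fixed relative cycle. A connection of length less than $n_0$ has the same branches and sides as a connection of the original data, or the same is true after the rotations of Step~1. In either case the cycle is represented by a flow path that makes at least one crossing of a face of positive duration. Its $(dt_1+dt_2)$-period is positive, so its class is non-zero.

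There are finitely many such cycles. By Sard's theorem, after adding almost any small constant balanced vector to the data, $0$ is a regular value of each corresponding $\mathfrak d$. This is an open condition, and it gives (F).

\emph{Step 3.} Kontsevich and Zorich proved that, in every stratum of Abelian differentials, the surfaces consisting of a single cylinder in a prescribed direction are dense \cite{KZ}; see also \cite[Section~1]{Zo}. Forgetting marked points is an open map, so the same holds when the regular vertices are marked.

We may thus add a small balanced vector, affine in $s$, so that on each level $s_\pm$ the flow has a single cylinder. Then (P) holds. All closed orbits on such a level are homologous, so they cross a given cylinder face $Z$ the same number $n_Z$ of times. The numbers $n_Z$ are proportional to the numbers $a_Z(s_\pm)$.

\emph{Step 4.} For the balanced data just obtained, put
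\[
\nu_{Z_0}=\sum_{\text{cylinders }Z\ne Z_0}a_Z,\qquad \nu_Z=-a_{Z_0}\ \text{ for the other cylinders},
\]
and $\nu_Z=0$ for rectangles. Then $\sum_Za_Z\nu_Z=0$. By \eqref{eq:mono}, $\nu_Z'<0$ for every cylinder. We construct a smooth family of data, satisfying (P), for which
\begin{equation}\label{eq:first}
h_Z^\vep=\mathrm{id}+\vep\rho\nu_Z+O(\vep^2).
\end{equation}

First consider the level $s_\pm$, and put $m_Z=\rho'(s_\pm)\nu_Z(s_\pm)$. In each cycle of intervals keep the length of one interval, and multiply the length by $e^{-\vep m_Z}$ at each passage through $Z$. The cycle closes up because $\sum n_Zm_Z=0$. The intervals on $\partial^-Z$ and $\partial^+Z$ correspond in the same order and with the same ratio of lengths. They therefore define edge lengths $\ell^{\pm,\vep}$ and rotations $\omega^{\pm,\vep}$, smooth in $\vep$, for which (P) holds and $a_Z^+=e^{-\vep m_Z}a_Z^-$.

Next we interpolate between the two levels. Since $M_s$ is connected, the linear map $\partial\ell=(a_Z^--a_Z^+)_Z$ is onto the space of vectors with sum zero. Choose a smooth $\dot\ell(s)$ with $\partial\dot\ell=((a_Z\rho\nu_Z)')_Z$. Choose polynomials $q_\pm$ with $q_\pm(s_\pm)=1$, $q_\pm(s_\mp)=0$ and $\int_Jq_\pm=0$. Set
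\begin{align*}
\ell^\vep&=\ell+\vep\dot\ell+\sum_\pm q_\pm\cdot\big(\ell^{\pm,\vep}-\ell(s_\pm)-\vep\dot\ell(s_\pm)\big),\\
\omega^\vep&=\omega+\sum_\pm q_\pm\cdot\big(\omega^{\pm,\vep}-\omega(s_\pm)\big).
\end{align*}
The vector $\partial\ell^\vep$ vanishes on rectangles and has integral zero, so these are data. They have the prescribed values at $s_\pm$, so (P) holds. Also $\partial\ell^\vep=\vep\,\partial\dot\ell+O(\vep^2)$, which gives \eqref{eq:first}.

Finally, consider $\log\big((h_Z^\vep)'\rho/\rho\circ h_Z^\vep\big)$. It is smooth in $(\vep,s)$ up to the ends of $J$, and it vanishes when $\vep=0$ or $s=s_\pm$. Hence it equals $\vep\rho(s)k_Z(\vep,s)$ with $k_Z$ smooth. By \eqref{eq:first},
\[
\rho\,k_Z(0,\cdot)=(\rho\nu_Z)'-\rho'\nu_Z=\rho\nu_Z'.
\]
Since $\nu_Z'<0$, property (C) holds for small $\vep>0$.
\end{proof}

\section{General criterion for ergodicity}\label{sec:erg}

\begin{theorem}\label{thm:erg}
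For data as in Proposition~\ref{prop:data}, the map $F$ is ergodic with respect to area, and horizontal vectors have a positive Lyapunov exponent.
\end{theorem}

In this section the data are fixed, constants may depend on them, and $\mu$ denotes area. Along a chain with levels in $\Int J$, write
\[
\rho_n=\rho(s_n),\qquad \Sigma_n=\sum_{0\le k<n}\rho_k,\qquad D_n=(h_{b_{n-1}}\circ\dots\circ h_{b_0})'(s_0).
\]
Horizontal lengths are multiplied by $D_n^{-1}$. The level does not change in rectangles, so (C) and Lemma~\ref{lem:gap} give, with a smaller $c>0$,
\begin{equation}\label{eq:contr}
D_n\le C\,\frac{\rho_n}{\rho_0}\,e^{-c\Sigma_n}.
\end{equation}
This remains true if the same branches are applied to another initial level $s'$. We denote the resulting derivative by $D_n(s')$.

\subsection{The ends of the band}
The function $1/\rho$ is not integrable, so \eqref{eq:contr} does not control the discontinuities created near the ends of $J$. The next lemma removes this difficulty.

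\begin{lemma}\label{lem:end}
Along every chain, $|\log\rho_n-\log\rho_0|\le C+C\Sigma_n$.
\end{lemma}

\begin{proof}
Each step changes $\log\rho$ by $O(1)$, and each step away from the ends of $J$ adds a definite amount to $\Sigma_n$. It therefore suffices to treat a chain that stays near one end. By symmetry we take the lower end. Shift $s$ so that $s_-=0$, and assume that $s_k\le\delta_0$ for all $k$. We will choose $\delta_0\ll\delta_1\ll1$.

Let $\mathcal E$ be the set of endpoints of the intervals in (P) on level $0$. Let $p_k\in\mathcal E$ be a point nearest to $u_k$ on the same edge, and put $v_k=u_k-p_k$. Call $k$ \emph{critical} if $|v_k|\le Ls_k$. Let $\Lambda_k$ be an interval of (P) nearest to $u_k$.

Suppose that $k$ is not critical. By the choice of $L$, we have $u_k\in\Lambda_k$, the branch $b_k$ is the one used on $\Lambda_k$, and $u_{k+1}$ lies inside $\Lambda_{k+1}=F(\Lambda_k)$. Now
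\[
s_{k+1}=h_{b_k}'(0)\,s_k\,(1+O(s_k)),\qquad |\Lambda_{k+1}|=|\Lambda_k|/h_{b_k}'(0).
\]
So $\log(s_k|\Lambda_k|)$ changes by $O(s_k)$. The relative position of $u_k$ in $\Lambda_k$ also changes by $O(s_k)$. At a critical step, $\log(s_k|\Lambda_k|)$ changes by $O(1)$. It remains to bound the number of critical indices by $C+C\sum s_k$.

Let $k$ be critical. As long as $|v_j|\le\delta_1$, the points $(0,p_j)$ form a chain with the same branches, because the domains are closed and the branches preserve $\mathcal E$. Consider a block of this chain, starting at $j$, of length $n\in[n_0,2n_0]$. The corresponding map is increasing in $u$. By (T) and Taylor's formula at $(0,p_j)$,
\[
v_j\ge-Ls_j\quad\Longrightarrow\quad v_{j+n}>Ls_{j+n}.
\]
There are finitely many such blocks, so one $\delta_0$ works for all of them.

Let $k'$ be the first critical index with $k'\ge k+n_0$. By the last implication, $|v_j|>\delta_1$ for some $j$ between $k$ and $k'$. Up to time $k+n_0$ we have $|v_i|\le C\delta_0$. From then until time $j$ all steps are non-critical, and the relative position moves by a definite amount. Hence $\sum_{k\le i<k'}s_i$ is bounded below by a positive constant. This gives the required count.
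\end{proof}

Put $w=\rho^{1-\kappa}$ with $0<\kappa\le\frac12$ small, and $w_n=w(s_n)$. By Lemma~\ref{lem:end}, the factor $(\rho_n/\rho_0)^\kappa$ is absorbed by the exponential in \eqref{eq:contr}. With a new constant $c>0$, fixed from now on, every chain satisfies
\begin{equation}\label{eq:weight}
D_n\le C\,\frac{w_n}{w_0}\,e^{-c\Sigma_n},\qquad\text{where}\quad \int_J\frac{ds}{w}<\infty .
\end{equation}
The lemma also gives $\Sigma_n\ge n\rho_0e^{-C-C\Sigma_n}$. Thus $\Sigma_n\to\infty$, uniformly for $s_0$ in compact subsets of $\Int J$.

\subsection{Stable curves}
For $n<0$ put $\Sigma_n=\sum_{n\le k<0}\rho_k$. Define
\[
r^\pm(z)=\inf_{\pm n\ge0}\ d(z_n)\,w_n\,e^{c\Sigma_n},\qquad z_n=F^nz,
\]
with the value $0$ if the half-orbit meets a side. The functions $\log d$ and $\log w$ are integrable, and $\rho>0$. By the ergodic theorem, for a.e.\ $z$,
\begin{equation}\label{eq:typ}
r^\pm(z)>0,\qquad e^{-c\Sigma_n}/w_n\to0\ \text{ exponentially as }|n|\to\infty .
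\end{equation}

\begin{lemma}\label{lem:stable}
Let $K\subset\Int J$ be a compact interval. There is $C_K$ with the following property. Every $z=(s,u)$ with $s\in K$ and $r^+(z)>0$ lies on a $C^1$ curve $s'\mapsto\pi_{s'}(z)=(s',\sigma_z(s'))$ such that, for $s'\in K$ with $C_K|s'-s|\le r^+(z)$:
\begin{itemize}
\item[(a)] the point $z'=\pi_{s'}(z)$ follows the same branches as $z$, and for $n\ge0$
\[
|z_n'-z_n|\le \frac{C_K|s'-s|}{2L+2}\,\frac{e^{-c\Sigma_n}}{w_n}\le\frac{d(z_n)}{2L+2};
\]
\item[(b)] $-C_K\le\sigma_z'(s')<-L$;
\item[(c)] if $y$ is another such point on the same edge and level, then $|z-y|\le C_K|\pi_{s'}(z)-\pi_{s'}(y)|$.
\end{itemize}
In particular, preimages under $\pi_{s'}$ of sets of length zero have length zero.
\end{lemma}

\begin{proof}
Constants in this proof depend on $K$. By \eqref{eq:contr}, $\sum_kD_k(s')\le C$ on $K$. Since $|(\log D_n)'|\le C\sum_{k<n}D_k$, the numbers $D_n(s')$ and $D_n=D_n(s)$ are uniformly comparable. Therefore the series
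\[
\sigma_z(s')=-\sum_{k\ge0}D_k(s')\,c_{b_k}(s'_k)
\]
converges in $C^1(K)$. From $D_nu_n=u+\sum_{k<n}D_kc_{b_k}(s_k)$ and $D_n\to0$ we get $\sigma_z(s)=u$.

Apply the branches of $z$ to $z'$, and put $\Delta_k=u_k'-u_k$. Since $|s_k'-s_k|\le CD_k|s'-s|$,
\[
D_{k+1}(s')\Delta_{k+1}=D_k(s')\Delta_k+O(D_k^2\,|s'-s|).
\]
The definition of $\sigma_z$ gives $D_k(s')\Delta_k\to0$. Hence
\begin{equation}\label{eq:disp}
|\Delta_n|\le C|s'-s|\,D_n^{-1}\sum_{k\ge n}D_k^2 .
\end{equation}
By \eqref{eq:weight} and $w^2\le C\rho$, we have $\sum_{k\ge n}(D_k/D_n)^2\le Cw_n^{-2}$. Using \eqref{eq:weight} once more, we obtain the inequalities in (a). They show that $z_n'$ lies on the same edge as $z_n$, with $d(z_n')\ge d(z_n)/2$. So $(z_n')$ is the actual orbit of $z'$.

Since $\sigma_{z'}=\sigma_z$, it suffices to prove (b) at $z$. Let $m_n$ be the slope of the $n$-th image of the curve. By \eqref{eq:disp}, $|m_0|\le C$ and $D_n^2m_n\to0$. If $m_0\ge-L$, then (T) gives $m_{n_0}>0$. Every further block of length $n_0$ maps the slope $0$ to a positive slope, so $D_{jn_0}^2m_{jn_0}$ increases with $j$. This is a contradiction.

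For (c), note that the branches determine $u=\sigma_z(s)$. So if $z\ne y$, there is a first time $n$ at which they use different branches. The branch of $z_n$ does not send $y_n'$ into the interior of its target edge. Therefore
\[
|z_n'-y_n'|\ge\tfrac12\,d(z_{n+1}')\ge\tfrac14\,d(z_{n+1}).
\]
On the other hand, $|z_n'-z_n|\le C|z_{n+1}'-z_{n+1}|\le Cd(z_{n+1})$. The same estimates hold with $y$ and $z$ exchanged. Thus $|z_n-y_n|\le C|z_n'-y_n'|$. Multiplying by the comparable numbers $D_n(s)$ and $D_n(s')$ gives (c).
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\Gamma$ be a compact smooth arc in $\{d>0,\ s\in\Int J\}$. Suppose that, for each $N$, only finitely many points of $\Gamma$ reach a side within $N$ steps. Then for every $R>0$,
\[
\mu\{z:\operatorname{dist}(z,\Gamma)<\delta,\ r^+(z)<R\delta\}=o(\delta)\qquad(\delta\to0).
\]
\end{lemma}

\begin{proof}
Let the compact interval $K\subset\Int J$ contain the levels of a neighborhood of $\Gamma$. Suppose that $s_0\in K$ and $d(z_n)w_ne^{c\Sigma_n}<R\delta$ for some $n>N$. Let $m$ be the number of $k\in[0,n)$ with $s_k\in K$. Then $\Sigma_n\ge m\min_K\rho$, and also $\Sigma_n\to\infty$ uniformly. So $e^{-c\Sigma_n}\le\epsilon_Nq^m$, where $q<1$ and $\epsilon_N\to0$. Hence $z_n$ belongs to
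\[
B_m=\{dw<R\delta\epsilon_Nq^m\},\qquad \mu(B_m)\le CR\delta\epsilon_Nq^m .
\]
The last bound uses the integrability of $1/w$.

For fixed $m$, the point $z_n$ determines $n$, as the time of its $m$-th backward visit to $K$. Since $F$ preserves area, the corresponding points $z$ have measure at most $\mu(B_m)$. Summing over $m$, the times $n>N$ contribute at most $CR\epsilon_N\delta$.

For $n\le N$, the numbers $d(z_n)$ are bounded below near $\Gamma$, outside arbitrarily small neighborhoods of finitely many points. These times contribute $o(\delta)$. Now let $N\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:erg}}
The assertion on the exponent follows from \eqref{eq:weight} and the linear growth of $\Sigma_n$. Let $g$ be continuous on $\X$. Call a point \emph{typical} if it satisfies \eqref{eq:typ} and the forward and backward Birkhoff averages of $g$ exist there and agree. Denote their common value by $g^*$. We must show that $g^*$ is a.e.\ constant.

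\emph{Step 1: $g^*$ is a step function on almost every level.} A \emph{birth point} is a point with $d>0$ that is reached in one step from a side. Birth points form relatively open subsets of finitely many smooth graphs, with slopes bounded by $L_0$. A \emph{cut} is a point with $d>0$ on a chain that starts at a birth point.

By (F), all but countably many birth points have forward orbits avoiding the sides. For a compact interval $K\subset\Int J$, change of variables and \eqref{eq:weight} give
\[
\int_K\#\{\text{cuts on level }s\}\,ds\le\int_{\text{birth points}}\ \sum_{n:\,s_n\in K}D_n\,ds_0\le C\int_J\frac{ds_0}{w(s_0)}<\infty .
\]
Here we used that $\Sigma_n$ grows by at least $\min_K\rho$ between successive terms. So almost every level has finitely many cuts.

An open horizontal interval without cuts is the image, under one branch, of another such interval. All its points therefore follow the same branches backward. If it contains a typical point, then \eqref{eq:weight} and \eqref{eq:typ} show that its preimages shrink to zero length, and the backward average is constant on it. Thus on almost every level $g^*$ agrees a.e.\ with a step function that jumps only at cuts.

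We call a level \emph{good} if this holds, almost all its points are typical, and it meets no chain from an exceptional birth point. Removing a null set, we make the set of good levels invariant under all $h_Z^{\pm1}$.

\emph{Step 2: there are no jumps.} Let $\Gamma=\{u=\gamma(s)\}$ be a compact arc of birth points. Let $g_l(s)$ and $g_r(s)$ be the values of the step function just to the left and to the right of $\gamma(s)$. By (F), Lemma~\ref{lem:arc} applies to $\Gamma$. Consequently, as $\delta\to0$, the following hold for all $s$ outside a set of measure $o(1)$:
\begin{itemize}
\item the levels $s$ and $s+2\delta$ are good, and neither has another cut within $2(C_K+L)\delta$ of $\Gamma$;
\item a set of positive length of points $z=(s,u)$ with $0<u-\gamma(s)<\delta$ satisfies $r^+(z)\ge2C_K\delta$.
\end{itemize}
We have $\gamma'\ge-L+1$. By Lemma~\ref{lem:stable}(b), the point $z'=\pi_{s+2\delta}(z)$ lies to the left of $\Gamma$, within $2(C_K+L)\delta$ of it. By (c), we can choose $z$ so that both $z$ and $z'$ are typical. By (a), their forward averages agree. Hence $g_r(s)=g_l(s+2\delta)$.

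Translations are continuous in $L^1$, so $g_r=g_l$ almost everywhere. By invariance, the jump at any cut equals the jump at its birth point. Therefore, on each $\X_e$, the function $g^*$ is a function $g_e(s)$ of the level alone.

\emph{Step 3: $g_e$ is constant.} Fix any $s^*\in\Int J$. Lemma~\ref{lem:arc} applies to a horizontal arc on this level, because branches are injective on horizontal lines. So for small $\delta$ there is a good level $s$, within $\delta$ of $s^*$, on which $r^+\ge2C_K\delta$ on a subset of $\X_e$ of positive length. By Lemma~\ref{lem:stable}(a) and (c), $g_e(s')=g_e(s)$ for every good $s'$ within $\delta$ of $s^*$. Thus $g_e$ is a.e.\ constant near every point of $\Int J$, and hence on $J$.

\emph{Step 4.} We have $g_e=g_{e'}$ whenever a branch from $e$ to $e'$ has a domain with non-empty interior. By (F), there is a level from which no connection of length one starts. On it, the image of the partition of $\partial^-Z$ into edges and the partition of $\partial^+Z$ have no common interior division point. So all edges of a face carry the same constant. Since $M_s$ is connected, $g^*$ is constant. \qed

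\section{The proof of Theorem~\ref{thm:B}}\label{sec:K}
Propositions~\ref{prop:real} and~\ref{prop:data} and Theorem~\ref{thm:erg} give an arbitrarily small $W$ for which (i) holds and the flow on $\mathcal N$ is ergodic, with a positive exponent. Let $\tau$ be its roof. We obtain the K-property by a small change of speed.

\emph{The change of speed.} With $v$ and $\chi$ as in Proposition~\ref{prop:real}, define on $\X_e$
\[
\vartheta=-v\,ds+d\Big(\chi(v)\int_{s_-}^s\ell_e\Big),\qquad d\vartheta=ds\wedge du .
\]
Near the two sides, $\vartheta$ equals $-v\,ds$ and $-(v-\ell_e)\,ds$. So it is smooth on each $\partial^\pm Z$. The closed form $F_Z^*\vartheta-\vartheta$ vanishes along the level $s_-$. For a rectangle it also vanishes near the ends of $\partial^-Z$. It therefore equals $d\tau_0$, where $\tau_0$ is smooth on $\partial^-Z$ and, for a rectangle, vanishes near those ends.

Choose $m\in C_c^\infty(\Int P\times\R^2)$ whose integral along each passage through a face in $\mathcal N$ is $\tau_0$. For example, multiply $\tau_0$ by a bump function normalized along passages. For small $\eta$, the Hamiltonian
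\[
E+\frac{H+W-E}{1+\eta m}
\]
is a small admissible perturbation of $H$. It has the same energy surface and the same orbits, and its roof is $\tau_\eta=\tau+\eta\tau_0$.

\emph{Quadrilaterals.} By \eqref{eq:typ}, there is a set $G\subset\X_e$ of positive measure, with levels in a compact subset of $\Int J$, on which $r^\pm$ are bounded below and $\sum_{n\in\Z}e^{-c\Sigma_n}/w_n$ is bounded above. We take $G$ of small diameter. By \eqref{eq:weight}, if $z'$ is on the level of $z\in G$ and close to it, then $z'$ follows the same branches backward, and
\[
|z_n'-z_n|\le C|z'-z|\,e^{-c\Sigma_n}/w_n\qquad(n\le0).
\]
For $z,y\in G$, the stable curves and the horizontal lines through $z$ and $y$ bound a quadrilateral $Q(z,y)$. By Lemma~\ref{lem:stable}, stable curves that meet coincide, so $Q(z,y)$ has non-zero area for a.e.\ pair.

For a side $\gamma$ of $Q(z,y)$, from a point $z$ to a point $z'$, put
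\[
\Delta(\gamma)=\begin{cases}
\ \ \sum_{n\ge0}\big(\tau_\eta(z_n')-\tau_\eta(z_n)\big)&\text{if $\gamma$ is stable},\\[2pt]
-\sum_{n<0}\big(\tau_\eta(z_n')-\tau_\eta(z_n)\big)&\text{if $\gamma$ is horizontal}.
\end{cases}
\]
Write $(z,t)$ for the point reached from $z$ at time $t$. The orbits of $(z,t)$ and $(z',t+\Delta(\gamma))$ approach each other exponentially, in the future for a stable side and in the past for a horizontal side.

Let $\Delta_\eta(z,y)$ be the sum of $\Delta$ around $Q(z,y)$. The choice of $G$ gives $|\Delta_\eta(z,y)|\le C|z-y|$. Since $d\tau_0=F^*\vartheta-\vartheta$, the contribution of $\tau_0$ to $\Delta(\gamma)$ telescopes to $-\eta\int_\gamma\vartheta$. By Stokes' formula,
\[
\Delta_\eta(z,y)=\Delta_0(z,y)\pm\eta\,\operatorname{area}Q(z,y).
\]
By Fubini's theorem, we can fix an arbitrarily small $\eta$ such that $\Delta_\eta(z,y)\ne0$ for a.e.\ pair.

\emph{The K-property.} We use the theorem of Rokhlin and Sinai \cite{RS} in the following form. The forward and backward tail $\sigma$-algebras of a finite partition agree mod $0$. If they are trivial for an increasing sequence of finite partitions generating the whole $\sigma$-algebra, then the map is a K-automorphism. We apply this to the time-one map, whose K-property is equivalent to that of the flow.

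Partition the regions $\{z\in\Dom b,\ 0\le t<\tau_\eta(z)\}$ by dyadic cubes. The $\delta$-neighborhood of the boundary of this partition has measure $O(\delta)$. By the Borel--Cantelli lemma, almost every orbit is at distance at least $n^{-2}$ from that boundary at all integer times $n$ with $|n|$ large. An orbit approaching it exponentially thus eventually has the same name.

Let $f$ be the indicator of a set in the tail. It has one version that depends only on the remote future of the name, and another that depends only on the remote past. By Lemma~\ref{lem:stable}(c), for a.e.\ pair $z,y\in G$ these versions agree a.e.\ on the orbits of all four vertices of $Q(z,y)$. Going around the quadrilateral, we get
\[
f(z,t+\Delta_\eta(z,y))=f(z,t)\qquad\text{for a.e.\ }t .
\]
For a.e.\ $z\in G$ we can let $y\to z$. Then $f(z,\cdot)$ has arbitrarily small non-zero periods, so it is constant. This property of $z$ is $F$-invariant, and by ergodicity it holds almost everywhere. Hence $f$ is invariant under the flow, and so it is constant. The tails are trivial, which proves (ii). \qed

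\section{Some open problems}

\subsection*{Potential couplings in simply connected tables}
Theorem~\ref{thm:A} uses two obstacles. With one obstacle, or with rational $\alpha$, the integral $S$ is single valued modulo a constant, and the flow is not ergodic. The couplings in Theorem~\ref{thm:B} depend on the momenta and are adapted to one energy. We do not know whether a weak potential can make a band ergodic in a star-shaped table, or whether Theorem~\ref{thm:A} holds for every mass ratio.

\subsection*{Typical couplings}
Our results exclude any KAM-type confinement theorem valid for all small smooth couplings in higher genus. They do not describe a typical coupling, for which elliptic islands are to be expected. It is natural to ask whether, for a typical $W$ and $\vep\to0$, one ergodic component of $H+\vep W$ fills all but a vanishing proportion of each higher genus band.

\end{document}
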